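# The polynomial ergodic theorem along integer Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Bourgain's polynomial pointwise ergodic theorem along every integer Cantor set that has $0$ as a digit. The theorem holds for all polynomials, for commuting transformations and for all $1<p<\infty$, and it comes with $r$-variation bounds for every $r>2$. Convergence was previously known only for linear averages and $p\ge2$. The range $p>1$ is sharp: we exhibit Cantor sets along which even the linear averages diverge for some $L^1$ function. We also show that the middle-third integer Cantor set has no power saving in the intersective property.

## 1. Introduction

Fix a base $b\ge2$ and a digit set $D\subset\{0,\dots,b-1\}$ with $0\in D$ and $m:=|D|\ge2$. Let
$$\mathcal C=\{0=k_0<k_1<k_2<\cdots\}$$
be the set of nonnegative integers whose base $b$ digits lie in $D$. Let $s_b$ denote the digit sum.

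Let $T_1,\dots,T_\ell$ be commuting invertible measure-preserving transformations of a $\sigma$-finite space $(\mathcal X,\mu)$. Let $P_1,\dots,P_\ell$ be integer-valued polynomials of degree at most $d$. We study
$$A_Nf(x)=\frac1N\sum_{0\le i<N}f\big(T_1^{P_1(k_i)}\cdots T_\ell^{P_\ell(k_i)}x\big).$$

### Previous results

When all digits are allowed, almost everywhere convergence for $p>1$ is Bourgain's theorem [2]. Its variational form is due to Mirek, Stein and Trojan [15]. For proper digit sets the following was known.

* Bourgain [3] proved a maximal estimate for linear averages when $|D|=2$.
* Burgin, Fragkos, Lacey, Mena and Reguera [6] proved $L^2$ norm convergence of polynomial averages. They left open pointwise convergence, both for these averages and for averages weighted by the digit sum. Kra and Shalom [11] asked a related pointwise question.
* Brokering Pinilla, Iosevich and Krause [4] proved almost everywhere convergence for $\ell=1$, $P_1(x)=x$ and $2\le p<\infty$, with $L^2$ variation bounds along lacunary sets of times.

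The paper [4] poses two problems: convergence below $L^2$, and convergence for polynomials. It suggests that Green's work [9] might handle monomials, and describes general polynomials as out of reach.

### New results

We solve both problems. Write
$$V^r(a_N)=\sup_{N_0<\dots<N_J}\Big(\sum_j|a_{N_j}-a_{N_{j-1}}|^r\Big)^{1/r}.$$

**Theorem 1.** For $1<p<\infty$ and $2<r<\infty$,
$$\|V^r(A_Nf:N\ge1)\|_{L^p(\mathcal X)}\le C_{b,D,d,p,r}\|f\|_{L^p(\mathcal X)}.$$
In particular, $f\mapsto\sup_N|A_Nf|$ is bounded on $L^p$, and $A_Nf$ converges almost everywhere and in norm for every $f\in L^p$.

**Corollary 2.** For every real $\gamma$, almost everywhere convergence persists when the $i$-th term of $A_Nf$ is multiplied by $e^{2\pi \mathrm{i}\gamma s_b(k_i)}$.

The scalar weight cannot be replaced by $S^{s_b(k_i)}$ for a further transformation $S$. With the $T_j$ trivial and $N=m^n$, one would get convolution powers of a measure with nonzero mean. These can diverge even for indicator functions [1].

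The next result shows that Birkhoff's $L^1$ theorem does not extend to Cantor sets.

**Theorem 3.** Let $D=\{0,\dots,m-1\}$, where $m\mid b$ and $1<m<b$. On every non-atomic ergodic probability system there is an $f\in L^1$ such that
$$\sup_N\Big|\frac1N\sum_{i<N}f(T^{k_i}x)\Big|=\infty$$
on a set of positive measure.

An example is $b=4$, $D=\{0,1\}$. We do not decide the linear $L^1$ problem for all digit sets. In particular, we leave it open for the middle-third set $b=3$, $D=\{0,2\}$.

Finally, [6, §3] asks whether a subset of $\{1,\dots,N\}$ with no nonzero difference in $\mathcal C$ must have size $O(N^{1-c})$. The question is left open there even for the middle-third set. The answer is no.

**Proposition 4.** If $\max D/\gcd D\le b-2$, then for large $N$ there is such a subset of size at least $N\exp(-C\sqrt{\log N})$.

### Method

The proof of Theorem 1 has two parts.

The first is an inverse theorem for arbitrary polynomial exponential sums over $\mathcal C$, with no logarithmic losses (§3). Splitting the digit positions into residue classes and expanding by sumsets are ideas from Green's treatment of monomials [9].

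The resulting set of large frequencies is not a union of classical major arcs. Its linear coordinate is only constrained to be a rational plus a number with few nonzero signed digits. The second part of the proof (§4) builds cutoffs for this set from randomly thinned martingales. Their $\ell^p$ cost is an arbitrarily small power of their accuracy, which gives every $p>1$.

Martingales were used for the linear $L^2$ problem in [3, 4]. We also use Rota's dilation [19], the division into small and large scales from [2, 15, 16], and the bootstrap of Nagel, Stein and Wainger [17].

## 2. Notation and reductions

Write $e(x)=e^{2\pi \mathrm{i}x}$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Constants may depend on $b,D,d$ and may change from line to line.

Absorbing $\gcd D$ into the polynomials (and into $\gamma$), we assume $\gcd D=1$. Put $\Gamma(k)=(k,k^2,\dots,k^d)$. It suffices to prove Theorem 1 for
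$$A_Nf(x)=\frac1N\sum_{i<N}f(x+\Gamma(k_i)),\qquad x\in\mathbb Z^d.$$
Indeed, Calderón's transference principle [7] then gives the theorem for polynomials with integer coefficients. Integer-valued polynomials have coefficients in $(d!)^{-1}\mathbb Z$. For these, apply the result to translations of $(d!)^{-1}\mathbb Z^\ell$, restrict to $\mathbb Z^\ell$, and transfer again.

Let $X_n=\sum_{j<n}\varepsilon_jb^j$, where the $\varepsilon_j$ are independent and uniform on $D$. Since $0\in D$ and $\gcd D=1$,
$$|\mathbb E\,e(x\varepsilon_0)|\le \exp(-c\|x\|^2).\tag{2.1}$$

We identify Fourier multipliers with their operators. For integers $u\ge0$ put
$$M_n^u(\xi)=\mathbb E\,e\big(\xi\cdot\Gamma(ub^n+X_n)\big),\qquad \Delta_n^u=M_n^u-M_n^0 .$$
We have $k_{vm^n+j}=b^nk_v+k_j$ for $0\le j<m^n$. So $M_n^{k_v}$ is the average over the indices $vm^n\le i<(v+1)m^n$. In particular,
$$A_{m^n}=M_n^0,\qquad M^0_{n+1}-M^0_n=\frac1m\sum_{u\in D}\Delta_n^u.\tag{2.2}$$

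Put $w_n(x)=\sum_{j<n}\|b^jx\|^2$. Call an index $j$ *marked* for $x$ if $\|b^jx\|\ge1/(2b)$. At most $4b^2w_n(x)$ indices $j<n$ are marked. At an unmarked index, $\|b^{j+1}x\|=b\|b^jx\|$. Hence
$$j,\dots,j+l-1\text{ unmarked}\quad\Longrightarrow\quad\|b^jx\|\le b^{-l}/2.\tag{2.3}$$

## 3. Exponential sums

In this section $0<\delta\le1/2$, so constant factors can be absorbed into powers of $\delta$.

For integers $B\ge2$ and $h\ge1$, let $Y=\sum_{j<h}y_jB^j$, where the $y_j\in\{0,1\}$ are independent and $\mathbb P(y_j=1)=1/3$. Let $\zeta=Y-Y'$, with $Y'$ an independent copy of $Y$. Put $H=4B^{h+1}$, and let $v$ be the difference of two independent uniform integers in $[0,H)$.

**Lemma 3.1.** Let $\omega:\mathbb Z\to[0,\infty)$ be even and subadditive. If $\mathbb P(\omega(\zeta)\le t)\ge\delta$, then $\mathbb P(\omega(v)\le8Bt)\ge\delta^{C}$, where $C=C(B)$.

*Proof.* Fix a value $y'$ of $Y'$ such that the set $A$ of values of $Y$ with $\omega(Y-y')\le t$ has probability at least $\delta$. The $4B$-fold sumset $A^*$ of $A$ lies in $[0,H)$, and $\omega\le8Bt$ on $A^*-A^*$. So it suffices to prove $|A^*|\ge\delta^CB^h$.

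First, any $4B$ Bernoulli variables with means $p_i\in[1/4,3/4]$ can be coupled so that their sum is uniform modulo $B$. Divide the indices into four groups of size $B$ and select one group uniformly. In that group set the first $U$ variables to $1$ and the rest to $0$, with $U$ uniform in $\{0,\dots,B-1\}$. Let $c_i$ be the mean of variable $i$ given that its group is selected. Sample the variables outside the selected group independently, with means $(4p_i-c_i)/3\in[0,1]$. This coupling has the required means and sum.

Let $\pi$ be the law of $Y$ conditioned on $A$. Let $\pi_j$ be the conditional probability under $\pi$ that $y_j=1$, given the lower digits. The relative entropy of $\pi$ with respect to the law of $Y$ is at most $\log(1/\delta)$. The chain rule and Pinsker's inequality give
$$\sum_j\mathbb E_\pi(\pi_j-1/3)^2\le\log(1/\delta).$$
So the expected number of $j$ with $\pi_j\notin[1/4,3/4]$ is $O(\log(1/\delta))$.

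Now generate $4B$ samples from $\pi$ together, digit by digit from the lowest. At each step use the coupling above if all the conditional means lie in $[1/4,3/4]$. Otherwise sample independently. The expected number of steps of the second kind is $O_B(\log(1/\delta))$.

The carry into each digit of the sum is determined by the earlier steps. At a step of the first kind, that digit of the sum is therefore uniform given the past. So the sum has entropy at least $h\log B-C\log(1/\delta)$. It takes values in $A^*$, and the lemma follows. ∎

**Lemma 3.2.** Let $2\le k\le d$ and $\gamma\in\mathbb R$. Let $P$ be a real polynomial of degree at most $k$ whose coefficient of $x^k$ is $\alpha$. If
$$|\mathbb E\,e(P(X_n)+\gamma s_b(X_n))|\ge\delta,$$
then $\|q\alpha\|\le\delta^{-C}b^{-kn}$ for some integer $1\le q\le\delta^{-C}$.

*Proof.* We may assume that $b^n$ exceeds a large fixed power of $1/\delta$, since otherwise $q=1$ works. Take $B=b^k$ and $h=\lfloor n/k\rfloor$, so that $H\asymp b^n$.

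*Step 1: a multilinear phase.* Fix the last $n-kh$ digits so that the hypothesis persists. Up to a constant,
$$X_n=\sum_{i=1}^kb^{i-1}S_i,\qquad S_i=\sum_{j<h}\varepsilon_{kj+i-1}B^j.$$
The phase equals $\alpha'S_1\cdots S_k$, where $\alpha'=k!\,b^{k(k-1)/2}\alpha$, plus terms that each omit some $S_i$. Applying Cauchy–Schwarz once in each variable gives
$$\mathbb E\,e(\alpha'Z_1\cdots Z_k)\ge\delta^{2^k},$$
where $Z_i=S_i-S_i'$ and the $S_i'$ are independent copies.

Put $w(x)=\sum_{j<h}\|B^jx\|^2$ and
$$g(x)=\mathbb E\,e(x\zeta)=\prod_{j<h}\big(1-\tfrac89\sin^2(\pi B^jx)\big).$$
Then $e^{-Cw}\le g\le e^{-cw}$. By (2.1), $0\le\mathbb E\,e(xZ_i)\le g(x)^{c'}$ for some $0<c'\le1$. Jensen's inequality lets us replace the $Z_i$, one at a time, by independent copies of $\zeta$. This gives
$$\mathbb E\,g(\alpha'\zeta_1\cdots\zeta_{k-1})=\mathbb E\,e(\alpha'\zeta_1\cdots\zeta_k)\ge\delta^C.$$

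*Step 2: passing to intervals.* It follows that $w(\alpha'\zeta_1\cdots\zeta_{k-1})\le C\log(1/\delta)$ with probability at least $\delta^C$.

We apply Lemma 3.1 in one variable with the others fixed. This is legitimate because an event of probability $\tau$ has conditional probability at least $\tau/2$ with probability at least $\tau/2$. The function $\sqrt w$ is even and subadditive, so we may replace $\zeta_1$ by a copy $v_1$ of $v$. Using $g\ge e^{-Cw}$, we obtain
$$\mathbb E\,e(\alpha'v_1\zeta_2\cdots\zeta_k)=\mathbb E\,g(\alpha'v_1\zeta_2\cdots\zeta_{k-1})\ge\delta^C.$$

Now average over $v_1$ first, using $0\le\mathbb E\,e(xv)\le\min\{1,(2H\|x\|)^{-2}\}$. We find that $\|\alpha'\zeta_2\cdots\zeta_k\|\le\delta^{-C}/H$ with probability at least $\delta^C$. Applying Lemma 3.1 in each remaining variable gives
$$\mathbb P\big(\|\alpha'v_2\cdots v_k\|\le\delta^{-C}/H\big)\ge\delta^C.\tag{3.1}$$

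*Step 3: rational approximation.* We recall a standard fact. Suppose $\|\beta x\|\le\eta\le\tau/16$ for at least $\tau H\ge2$ integers $|x|<H$. Then $\|q\beta\|\le64\eta/(\tau^2H)$ for some $1\le q\le4/\tau$.

To see this, take two solutions whose difference is $q\le4/\tau$, and put $\lambda=\|q\beta\|\le2\eta$. If $\lambda>0$, each residue class modulo $q$ contains at most $(2H\lambda/q+2)(4\eta/\lambda)$ solutions. Thus $\tau H\le8H\eta+8q\eta/\lambda$, which gives the claim.

Apply this fact to the variable $v_2$ in (3.1), and pigeonhole the value of $q$. For some fixed $q\le\delta^{-C}$ we get $\|q\alpha'v_3\cdots v_k\|\le\delta^{-C}H^{-2}$ with probability at least $\delta^C$. After $k-1$ such steps, $\|q\alpha'\|\le\delta^{-C}H^{-k}$ for some $q\le\delta^{-C}$. ∎

**Lemma 3.3.** Suppose $0\le u\le1/\delta$ and
$$|\mathbb E\,e(\xi\cdot\Gamma(ub^n+X_n)+\gamma s_b(X_n))|\ge\delta.$$
Then $\xi=a/q+\theta$, where $a\in\mathbb Z^d$, $1\le q\le\delta^{-C}$, and
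$$|\theta_i|\le\delta^{-C}b^{-in}\quad(2\le i\le d),\qquad\sum_{j<n}\|b^j\theta_1+\gamma\|^2\le C\log(1/\delta).$$

*Proof.* We argue by downward induction on $k$. Suppose the required approximations to $\xi_i$ have been found for all $i>k$. Put $K=(u+1)b^n$, so that $x=ub^n+X_n$ lies in $[0,K]$.

The $q$-periodic function $e(\sum_{i>k}a_ix^i/q)$ is a combination of the $q$ characters $e(zx/q)$, with coefficients of modulus at most $1$.

Using a smooth cutoff, write $e(\sum_{i>k}\theta_ix^i)=\Phi(x/3K)$ on $[0,K]$, where $\Phi$ is $1$-periodic and $\|\Phi\|_{C^2}\le\delta^{-C}$. The Fourier coefficients of $\Phi$ are at most $\delta^{-C}/(1+l^2)$. So its Fourier series can be truncated to $|l|\le\delta^{-C}$ with uniform error at most $\delta/2$.

Consequently, for some integer $z$ and some $|l|\le\delta^{-C}$,
$$\Big|\mathbb E\,e\Big(\sum_{i\le k}\xi_ix^i+\Big(\frac zq+\frac l{3K}\Big)x+\gamma s_b(X_n)\Big)\Big|\ge\delta^C.$$
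If $k\ge2$, Lemma 3.2 gives the approximation to $\xi_k$, and we pass to a common denominator.

If $k=1$, put $\theta_1=\xi_1+z/q$. The expectation factors over the digits, and (2.1) gives
$$\sum_{j<n}\|b^j(\theta_1+l/3K)+\gamma\|^2\le C\log(1/\delta).$$
Also $w_n(l/3K)\le\sum_{j<n}\min(1,\delta^{-C}b^{j-n})\le C\log(1/\delta)$. The conclusion follows. ∎

Define $\Omega_n(Q)$ to be the set of $\xi=a/q+\theta$, with $a\in\mathbb Z^d$ and $1\le q\le Q$, such that
$$w_n(\theta_1)\le\log Q,\qquad b^{in}|\theta_i|\le Q\quad(2\le i\le d),\tag{3.2}$$
$$\max\big(\|b^n\theta_1\|,\ b^{2n}|\theta_2|,\dots,b^{dn}|\theta_d|\big)\ge1/Q.\tag{3.3}$$

**Proposition 3.4.** There is $c_0\in(0,1)$ with the following property. If $Q$ is large, $0\le u\le Q^{c_0}$ and $n\ge(\log Q)^3$, then $|\Delta_n^u|\le2Q^{-c_0}$ outside $\Omega_n(Q)$.

*Proof.* Suppose $|\Delta_n^u(\xi)|>2Q^{-c_0}$. Apply Lemma 3.3 to $M_n^u$ or $M_n^0$, with $\delta=Q^{-c_0}$ and $\gamma=0$. If $c_0$ is small, we get $\xi=a/q+\theta$ with $q\le Q$ and (3.2).

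Suppose (3.3) fails. Then for $u'\in\{0,u\}$,
$$\theta\cdot\Gamma(u'b^n+X_n)\equiv\theta_1X_n+O(Q^{dc_0-1})\pmod1.$$
Expanding $e(a\cdot\Gamma(x)/q)$ in characters modulo $q$ and using (2.1), we obtain
$$|\Delta_n^u(\xi)|\le\sum_{z\bmod q}|e(zub^n/q)-1|\exp\big(-c\,w_n(\theta_1+z/q)\big)+O(Q^{dc_0-1}).$$

Terms with $q\mid zb^n$ vanish. For any other $z$, we have $\|b^jz/q\|\ge1/q$ for all $j\le n$. By (2.3), every $\lceil\log_bQ\rceil$ consecutive indices below $n$ then include one marked for $z/q$. Hence $w_n(z/q)\gtrsim(\log Q)^2$, and
$$w_n(\theta_1+z/q)\ge\tfrac12w_n(z/q)-w_n(\theta_1)\gtrsim(\log Q)^2.$$
Thus $|\Delta_n^u(\xi)|\lesssim Qe^{-c(\log Q)^2}+Q^{dc_0-1}$. This is a contradiction if $(d+1)c_0<1$ and $Q$ is large. ∎

## 4. Martingale cutoffs

Fix $r>2$. Throughout, $1<p<\infty$, and constants may depend on $p$ and $r$. We restrict $n$ to a finite initial interval. No constant will depend on its length.

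### Two norms on sequences of multipliers

For a scalar sequence put $\|(a_n)\|_{\rm v}=V^r(\sum_{n<N}a_n:N\ge0)$. This is a norm, and it dominates every term and every partial sum.

For a sequence $K=(K_n)$ of multipliers on $\mathbb Z^d$, let $R_p(K)$ be the norm of $(f_n)\mapsto(K_nf_n)$ on $\ell^p(\mathbb Z^d;\ell^2)$. It is submultiplicative under termwise products and log-convex in $1/p$. Also $R_2(K)=\sup_n\|K_n\|_\infty$, and $R_p=R_{p'}$ by duality and reflection.

Let $[W]_p$ be the least constant such that, for all $K$ and $f$,
$$\big\|\,\|(K_nW_nf)_n\|_{\rm v}\big\|_p\le[W]_p\,R_p(K)\,\|f\|_p.$$
This is a norm. It is at most $N R_p(W)$ if $W$ has only $N$ nonzero terms. Moreover,
$$[KW]_p\le R_p(K)[W]_p,\qquad\Big\|\Big(\sum_n|W_nf|^2\Big)^{1/2}\Big\|_p\lesssim[W]_p\|f\|_p,\qquad R_p(W)\lesssim[W]_p.\tag{4.1}$$
The first bound is immediate. For the second, take $K_n=\pm1$ and use Khintchine's inequality. For the third, extend the second to $\ell^2$-valued $f=(f_j)$ by the Marcinkiewicz–Zygmund theorem, and keep the terms with $j=n$. In particular, $[WW']_p\lesssim[W]_p[W']_p$.

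We also use the Rademacher–Menshov inequality. For any fixed integer $m\ge2$,
$$V^2(G_N:0\le N\le m^n)\lesssim\sum_{l=0}^n\Big(\sum_{v<m^l}|G_{(v+1)m^{n-l}}-G_{vm^{n-l}}|^2\Big)^{1/2}.\tag{4.2}$$
It holds because every interval is a disjoint union of $m$-adic intervals, with at most $2m$ of each length.

### The basic multipliers

**Lemma 4.1.** Let $\kappa_j=|\widehat\lambda_j|^2$, where the $\lambda_j$ are probability measures on $\mathbb R^d$. Put $B_n=(1-\kappa_n)\prod_{j<n}\kappa_j$. Uniformly in the $\lambda_j$ and in the signs, we have on $\mathbb R^d$
$$\text{(a)}\ \ \Big\|\sum_n\pm B_nf\Big\|_p\lesssim\|f\|_p,\qquad\text{(b)}\ \ \big\|\,\|(B_ng_n)_n\|_{\rm v}\big\|_p\lesssim\Big\|\Big(\sum_n|g_n|^2\Big)^{1/2}\Big\|_p.$$

*Proof.* Give $(x,y_0,y_1,\dots)$ the measure $dx\otimes\lambda_0\otimes\lambda_1\otimes\cdots$. Let $E_n$ be conditional expectation given $(x+y_0+\dots+y_{n-1},y_n,y_{n+1},\dots)$. These $\sigma$-algebras are $\sigma$-finite and decreasing. Let $\mathcal E$ denote integration in all the $y_j$. For functions of $x$ alone,
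$$\mathcal EE_nf=\Big(\prod_{j<n}\kappa_j\Big)f,\qquad\text{so}\qquad B_nf=\mathcal E(E_n-E_{n+1})f.$$

The operator $\mathcal E$ is a contraction on vector-valued $L^p$. So (a) follows from Burkholder's martingale transform inequality. For (b), Lépingle's inequality [13] and Burkholder's square function inequality bound the left side by a constant times
$$\Big\|\Big(\sum_n|(E_n-E_{n+1})g_n|^2\Big)^{1/2}\Big\|_p.$$
Stein's inequality [21] says that $(g_n)\mapsto(E_ng_n)$ is bounded on $L^p(\ell^2)$. This finishes the proof. ∎

Fix $0<\rho<1$ and a large integer $Q$. We use two periodic sets $\Sigma\subset\mathbb Q^d$, each with a width $\eta$. Each contains $q^{-1}\mathbb Z^d$ for all $q\le Q$ and is $4\eta$-separated in the sup norm. The *periodization* of a multiplier $\Theta$ supported in $[-\eta,\eta]^d$ is $\sum_{\alpha\in\Sigma}\Theta(\xi-\alpha)$.

* **Case I.** Take $\eta=\exp(-Q^\rho)$. The Ionescu–Wainger theorem [10], in the form of [16, Theorem 2.1] with parameter $\rho/3$, supplies such a set $\Sigma$. If $p$ or $p'$ is an even integer, the $\ell^p(\mathbb Z^d)$ operator norm of the periodization is at most $C_{p,\rho}\log Q$ times the $L^p(\mathbb R^d)$ operator norm of $\Theta$.
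* **Case II.** Take $\Sigma=(Q!)^{-1}\mathbb Z^d$ and $\eta=1/(4\,Q!)$. By Magyar, Stein and Wainger [14, Corollary 2.1], the same bound holds for all $p$, with a constant depending only on $d$ in place of $C_{p,\rho}\log Q$. Here $\Theta$ may take values in the operators between any two finite-dimensional Banach spaces.

Fix a smooth function $0\le\chi\le1$ supported in $[-1,1]^d$ and equal to $1$ on $[-1/2,1/2]^d$. Put $\chi_\eta=\chi(\cdot/\eta)$. For an integer $h\ge0$ let $\pi_h\xi=(b^h\xi_1,\xi_2,\dots,\xi_d)$, and define
$$B_n^\#(\xi)=\sum_{\alpha\in\Sigma}(\chi_\eta B_n)(\pi_h\xi-\alpha).$$
In Case I we use this only for $n<Q^3$, and set the other terms to zero.

**Lemma 4.2.** In both cases $[(B^\#)^2]_p\lesssim_\rho(\log Q)^3$, uniformly in $h$ and in the $\lambda_j$.

*Proof.* We transfer (a) and (b) to $B_n^\#$. Composition with $\pi_h$ does not affect these estimates, because the resulting operator acts as a copy of the original on each coset of $b^h\mathbb Z\times\mathbb Z^{d-1}$. The factor $\chi_\eta$ has a kernel of bounded $L^1$ norm.

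In Case II, (a) and (b) transfer with bounded constants.

In Case I, (a) transfers with constant $O(\log Q)$, and by interpolation this holds for every $p$. Khintchine's inequality and duality give
$$\Big\|\sum_n\pm B_n^\#g_n\Big\|_p\lesssim\log Q\,\Big\|\Big(\sum_n|g_n|^2\Big)^{1/2}\Big\|_p.$$
Apply (4.2), in base $2$, to the partial sums of $B_n^\#g_n$. There are $O(\log Q)$ levels, since $n<Q^3$. Each level is bounded by the last display, with random signs that are constant on the intervals of that level. So (b) holds with constant $O((\log Q)^2)$.

In either case, apply (b) with $g_n=K_nB_n^\#f$. Then use the definition of $R_p(K)$, followed by (a) and Khintchine's inequality. ∎

### The cutoffs

**Proposition 4.3.** Let $0<\epsilon<1$, and let the integer $Q$ be large in terms of $\epsilon$. There is a sequence $W=(W_n)$ such that:

1. $W_n=1$ for $n<Q^\epsilon$, and $|W_n|\lesssim_\epsilon1$ for all $n$;
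2. $|1-W_n|\le1/Q$ on $\Omega_n(Q)$;
3. $[W]_p\lesssim_\epsilon Q^\epsilon$ for every $1<p<\infty$.

*Proof.* Put $\rho=\epsilon/3$. The terms $W_n=1$ with $n<Q^\epsilon$ contribute $O(Q^\epsilon)$ to $[W]_p$. We use Case I for $Q^\epsilon\le n<Q^3$ and Case II for $n\ge Q^3$. The construction is the same in both ranges, and by (4.1) restricting to a range does not increase $[\cdot]_p$.

Put $J=\lceil Q^\rho\rceil$ and $L=\lceil\log_b(1/\eta)\rceil$. In both ranges $n\ge JL$.

*Step 1: windows.* Consider the $J$ windows $[h,h+L)$, where $h=0,L,\dots,(J-1)L$. For each $h$ put $\kappa_j=1$ if $j<h$, and
$$\kappa_j(\vartheta)=\exp\Big(-Q^3\Big(\sin^2(\pi b^{j-h}\vartheta_1)+\sum_{i=2}^db^{2ij}\vartheta_i^2\Big)\Big)\qquad\text{if }j\ge h.$$
The function $\kappa_j^{1/2}$ is the Fourier transform of a product of a compound Poisson law and Gaussian laws. So Lemma 4.2 applies.

Let $\xi=a/q+\theta\in\Omega_n(Q)$. Call a window *clean* if it contains no index marked for $\theta_1$. By (3.2), all but $O(\log Q)$ windows are clean.

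Fix a clean window. By (2.3), $\|b^h\theta_1\|\le\eta/2$. Also $|\theta_i|\le Qb^{-2n}\le\eta/2$ for $i\ge2$. Hence $\pi_h\xi=\alpha+\vartheta$, where
$$\alpha\in\Sigma,\qquad\chi_\eta(\vartheta)=1,\qquad\vartheta_1\equiv b^h\theta_1\ (\mathrm{mod}\ 1),\qquad\vartheta_i=\theta_i\ \ (i\ge2).$$
We claim that
$$\kappa_n(\vartheta)\le e^{-Q},\qquad\sum_{j<n}\big(1-\kappa_j(\vartheta)^2\big)\lesssim(\log Q)^2.\tag{4.3}$$

The first bound follows from (3.3). For the second, given $j<n$, let $l\ge0$ be least such that $j+l$ is marked or equals $n$. By (2.3) and (3.2),
$$1-\kappa_j(\vartheta)^2\le\min(1,CQ^5b^{-2l}).$$
Each value of $l$ occurs for $O(\log Q)$ indices $j$. Summing over $l$ proves (4.3).

*Step 2: random thinning.* For $0<t\le1$, keep each $\kappa_j$ independently with probability $t$, and otherwise replace it by $1$. Form $B_n^\#$ from the thinned sequence, and put $U_n^t=t^{-1}\mathbb E(B_n^\#)^2$. Lemma 4.2 gives
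$$[U^t]_p\lesssim t^{-1}(\log Q)^3.$$
The translates of $\chi_\eta$ have disjoint supports. So $U_n^t$ is the periodization, evaluated at $\pi_h\xi$, of
$$\chi_\eta^2\,(1-\kappa_n)^2\prod_{j<n}\big(1-t(1-\kappa_j^2)\big).$$
In particular $0\le U_n^t\le1$.

*Step 3: extrapolation.* Put $\nu=\lceil2/\rho\rceil$ and $t=Q^{-\rho/\nu}$. Since $Q$ is large, $\nu t\le1$. Define
$$\widetilde U_n=\sum_{k=1}^\nu(-1)^{k-1}\binom\nu kU_n^{kt}.$$
If $\phi(s)=\prod_j(1-sx_j)$ with $0\le x_j\le1$, then $|\phi^{(\nu)}|\le(\sum_jx_j)^\nu$ on $[0,1]$. Taking a $\nu$-th finite difference gives
$$\Big|1-\sum_{k=1}^\nu(-1)^{k-1}\binom\nu k\phi(kt)\Big|\le\Big(t\sum_jx_j\Big)^\nu.$$
With (4.3), this shows that $|1-\widetilde U_n(\xi)|\lesssim Q^{-\rho}(\log Q)^{2\nu}$ for a clean window. For every window, $|\widetilde U_n|\le2^\nu$.

*Step 4: averaging the windows.* Let $\overline U_n$ be the average of $\widetilde U_n$ over all $J$ windows. The proportion of windows that are not clean is $O(Q^{-\rho}\log Q)$. For large $Q$ we therefore have
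$$|1-\overline U_n|\le Q^{-\rho/2}\ \text{ on }\Omega_n(Q),\qquad[\overline U]_p\lesssim t^{-1}(\log Q)^3.$$

Put $W_n=1-(1-\overline U_n)^\nu$. Properties 1 and 2 follow. Since $W$ is a polynomial of degree $\nu$ in $\overline U$ with no constant term, (4.1) gives
$$[W]_p\lesssim t^{-\nu}(\log Q)^{3\nu}=Q^\rho(\log Q)^{3\nu}\lesssim Q^\epsilon.\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

**Proposition 5.1.** For all $1<p<\infty$, $\epsilon>0$ and $u\ge0$, we have $[\Delta^u]_p\lesssim_\epsilon(u+1)^\epsilon$.

*Proof.* Call $p_0\in(1,\infty)$ *good* if $R_{p_0}(M^u)\lesssim_\epsilon(u+1)^\epsilon$ for every $\epsilon>0$. The exponent $2$ is good. By interpolation and duality, the good exponents form an interval closed under conjugation.

*Step 1.* Let $p_0$ be good, and let $1/p=(1-\tau)/p_0+\tau/2$ with $0<\tau\le1$. We prove the proposition for this $p$.

Take $0<\epsilon<c_0\tau/4$. Let $W^s$ be the cutoff of Proposition 4.3 for $Q=2^s$. Choose $s_0$ with $2^{s_0}\asymp_\epsilon(u+1)^{1/c_0}$, large enough that for all $Q=2^s\ge2^{s_0}$ Propositions 3.4 and 4.3 apply and $Q^\epsilon\ge(\log Q)^3$.

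For $s\ge s_0$ put $E^s=\Delta^u(1-W^s)$. Propositions 3.4 and 4.3, together with (4.1), give
$$R_2(E^s)\lesssim2^{-c_0s},\qquad R_{p_0}(E^s)\lesssim2^{2\epsilon s}.$$
By interpolation, $R_p(E^s)\lesssim2^{(2\epsilon-c_0\tau)s}$.

Now $\Delta^u(W^{s+1}-W^s)=E^sW^{s+1}-E^{s+1}W^s$, and $E^s\to0$. Therefore
$$\Delta^u=\Delta^uW^{s_0}+\sum_{s\ge s_0}\big(E^sW^{s+1}-E^{s+1}W^s\big).$$
The first inequality in (4.1) yields
$$[\Delta^u]_p\lesssim(u+1)^\epsilon2^{\epsilon s_0}+\sum_{s\ge s_0}2^{(3\epsilon-c_0\tau)s}\lesssim(u+1)^{2\epsilon/c_0}.$$
Since $\epsilon$ can be arbitrarily small, this proves the claim.

*Step 2.* Suppose the proposition holds for $p$. By (2.2) and $M_n^u=M_n^0+\Delta_n^u$,
$$\big\|\sup_n|M_n^uf|\big\|_p\lesssim_\epsilon(u+1)^\epsilon\|f\|_p.$$
The operators $M_n^u$ are positive. So $(f_n)\mapsto(M_n^uf_n)$ has norm $O_\epsilon((u+1)^\epsilon)$ on $\ell^p(\ell^\infty)$. It has norm at most $1$ on $\ell^1(\ell^1)$. By interpolation, the exponent $p_1$ given by $1/p_1=(1+1/p)/2$ is good.

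Steps 1 and 2 show that the infimum of the good exponents cannot exceed $1$. Hence every exponent is good, and Step 1 completes the proof. ∎

*Proof of Theorem 1.* The bounds above are uniform in the finite range of $n$, so we now remove that restriction. Splitting increments at the powers of $m$ gives
$$V^r(A_Nf)\lesssim V^r(M_n^0f:n\ge0)+\Big(\sum_{n\ge1}V^2(A_Nf:m^{n-1}\le N\le m^n)^2\Big)^{1/2}.$$
The first term is bounded on $\ell^p$ by (2.2) and Proposition 5.1.

For the second term, fix $n$. Put $G_0=0$ and $G_N=N(A_Nf-M_n^0f)$. On $[m^{n-1},m^n]$ the sequence $1/N$ has supremum and total variation $O(m^{-n})$. Hence
$$V^2(A_Nf:m^{n-1}\le N\le m^n)\lesssim m^{-n}V^2(G_N:0\le N\le m^n).$$
The increments in (4.2) are
$$G_{(v+1)m^{n-l}}-G_{vm^{n-l}}=m^{n-l}\Big(\Delta_{n-l}^{k_v}f-m^{-l}\sum_{v'<m^l}\Delta_{n-l}^{k_{v'}}f\Big).$$
Subtracting the mean does not increase a sum of squares. By (4.2) and Minkowski's inequality, the second term is therefore at most a constant times
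$$\sum_{l\ge0}m^{-l}\Big(\sum_{v<m^l}\sum_n|\Delta_n^{k_v}f|^2\Big)^{1/2}.$$
Here $k_v<b^l$. By Proposition 5.1 and (4.1), the $\ell^p$ norm of this expression is
$$\lesssim_\epsilon\sum_{l\ge0}m^{-l}\,m^{l/\min(p,2)}\,b^{\epsilon l}\,\|f\|_p.$$
The series converges when $\epsilon$ is small. ∎

*Proof of Corollary 2.* Suppose first that $(b-1)\gamma\in\mathbb Z$. Then $e(\gamma s_b(k))=e(\gamma k)$. Apply Theorem 1 to $f(x)e(z)$ on $\mathcal X\times\mathbb T$, adding the rotation by $\gamma$ with the polynomial $k$.

Otherwise use the identity
$$b(b^j\theta_1+\gamma)-(b^{j+1}\theta_1+\gamma)=(b-1)\gamma.$$
It shows that the sum in Lemma 3.3 is $\gtrsim_\gamma n-1$. So for some $c=c(\gamma)>0$,
$$|\mathbb E\,e(P(X_n)+\gamma s_b(X_n))|\lesssim_\gamma e^{-cn},$$
uniformly over real polynomials $P$ of degree at most $d$.

Split $[0,N)$ into $m$-adic intervals, with fewer than $m$ of each length. By the spectral theorem, the weighted average has $L^2$ operator norm $O_\gamma(N^{-c'})$ for some $c'>0$. For $f\in L^2\cap L^\infty$, the averages thus tend to zero almost everywhere along $N=j^K$, if $K$ is a large integer. Since $f$ is bounded and $(j+1)^K/j^K\to1$, they tend to zero along all $N$. The maximal inequality of Theorem 1 extends this to $L^p$. ∎

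## 6. Failure in $L^1$

We prove Theorem 3. The argument runs two copies of a construction in succession, so that mass from the first copy helps the second. This idea goes back to Ornstein [18]; see also Tao [22]. Related constructions for squares and higher powers are due to Buczolich and Mauldin [5] and LaVictoire [12].

Let $\sigma$ be the law of $\sum_{j\ge1}\varepsilon_jb^{-j}$ on $\mathbb T$. It has no atoms, so its convolution powers converge weakly to Lebesgue measure. We identify absolutely continuous measures with their densities.

**Lemma 6.1.** For every $\eta>0$ there are finite unions of intervals $Z\subset B\subset\mathbb T$, with $|B|>0$, and a positive measure $g$ such that
$$\sigma*g=1_B,\qquad|Z|\le\eta|B|,\qquad\sigma*1_{B^c}\ge\tfrac12\ \text{ on }B\setminus Z.$$

*Proof.* Let $B$ consist of the points whose first $2l$ digits lie in $D$. Let the $\varepsilon_j'$ be independent and uniform on the multiples of $m$ in $[0,b)$. Then $\varepsilon_j+\varepsilon'_j$ is uniform on $\{0,\dots,b-1\}$. So we may take $g$ to be $|B|$ times the law of $\sum_{j>2l}\varepsilon_j'b^{-j}$.

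Let $y$ be uniform on $B$, and let $t$ be independent with law $\sigma$. Suppose that, in positions $2i-1$ and $2i$ for some $i\le l$, the digits of $y$ are $(m-1,0)$ and those of $t$ are $(1,0)$. Then $y+t$ has the digit $m\notin D$ in position $2i-1$. Hence
$$\int_B\sigma*1_B=|B|\,\mathbb P(y+t\in B)\le(1-m^{-4})^l|B|.$$
The function $\sigma*1_B$ is continuous. So $\{y\in\overline B:\sigma*1_B(y)\ge1/2\}$ is compact, and its measure is less than $\eta|B|$ for large $l$. Cover it by finitely many intervals of total length less than $\eta|B|$, and intersect their union with $B$ to obtain $Z$. ∎

A *schedule* on $\mathbb T^k$ is a finite list $i_1,\dots,i_J$ of coordinates, with repetitions allowed. Let $S_j$ denote successive convolution by $\sigma$ in the coordinates $i_1,\dots,i_j$, with $S_0$ the identity.

Call $\alpha\in(0,1]$ *attainable* if, on some torus, there are a schedule and a positive measure $F$ of mass $\alpha$ such that:

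* $S_jF\ge1_{E_j}$ for some Borel sets $E_0,\dots,E_J$ that cover the torus;
* $S_JF$ has a continuous density.

**Lemma 6.2.** Arbitrarily small numbers are attainable.

*Proof.* Lebesgue measure shows that $1$ is attainable. Fix $\alpha_0\in(0,1)$, and take $B,Z,g$ from Lemma 6.1 with $\eta=\alpha_0/8$. Put $G=B^c\cup Z$.

Suppose $\alpha\ge\alpha_0$ is attained by $F$ on $\mathbb T^k$. Appending many passes through all the coordinates makes the final continuous density uniformly close to $\alpha$. So we may assume $S_JF\ge\alpha/2$.

On $\mathbb T^k\times\mathbb T\times\mathbb T^k$ define
$$F'=F\otimes1_G\otimes1+(1-\alpha/4)\,1\otimes g\otimes F.$$
Use the following schedule.

1. Run the old schedule on the first factor. After $j$ steps the first summand is at least $1$ on $E_j\times G\times\mathbb T^k$.
2. Convolve once in the middle coordinate. The first summand is now at least $\alpha/4$ wherever the middle coordinate lies in $B\setminus Z$. The second summand has become $(1-\alpha/4)\,1\otimes1_B\otimes F$.
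3. Run the old schedule on the last factor. This leaves the first summand unchanged. After $j$ steps the sum of the two summands is at least $1$ on $\mathbb T^k\times(B\setminus Z)\times E_j$.
4. Convolve once more in the middle coordinate. The density is now continuous.

The sets in steps 1 and 3 cover the torus. The mass of $F'$ is
$$\alpha\big(1+|Z|-\alpha|B|/4\big)\le\alpha\big(1-\alpha_0|B|/8\big).$$
Iterating, we reach an attainable number below $\alpha_0$. ∎

*Proof of Theorem 3.* Suppose that, on some non-atomic ergodic probability system, the maximal function is finite almost everywhere for every $f\in L^1$. Sawyer's theorem [20] gives a weak $(1,1)$ maximal inequality on that system. By Conze's principle [8], it holds on every probability system with one constant $C_0$.

Given a schedule, consider the rotation $x\mapsto x-\theta$ of $\mathbb T^k$, where
$$\theta=\sum_{j=1}^Jb^{-jL}\mathbf e_{i_j}$$
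and the $\mathbf e_i$ are the coordinate vectors.

If $j'>j$, then $0\le X_{jL}b^{-j'L}\le b^{-L}$. If $j'\le j$, then modulo $1$ the number $X_{jL}b^{-j'L}$ is within $b^{-L}$ of $\sum_{i=1}^L\varepsilon_{j'L-i}b^{-i}$. These sums are independent for different $j'$, and their laws tend to $\sigma$ as $L\to\infty$. Hence $A_{m^{jL}}f\to S_jf$ uniformly for continuous $f$. It follows that
$$|\{\max_jS_jf>1/2\}|\le2C_0\|f\|_1$$
for continuous $f\ge0$.

Let $F$ attain $\alpha$. Take $f=F*\phi$, where $\phi$ runs through a continuous nonnegative approximate identity. Then $S_jf\ge1_{E_j}*\phi$, and $1_{E_j}*\phi\to1_{E_j}$ in measure. We obtain $1\le2C_0\alpha$, contradicting Lemma 6.2. ∎

## 7. No power saving

*Proof of Proposition 4.* By dilation we may assume $\gcd D=1$, so that $\max D\le b-2$. Put $n=\lfloor\log_bN\rfloor$ and $L=\lceil\sqrt n\,\rceil$.

An integer $0\le x<b^n$ has at most $L$ digits in base $b^L$. Keep those $x$ for which all of these digits are less than $b^{L-1}$. At least $b^{n-L}$ integers are kept.

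Every base $b^L$ digit of an element $k\in\mathcal C$ is less than $b^L(b-2)/(b-1)$. Since
$$\frac1b+\frac{b-2}{b-1}<1,$$
adding $k$ to a kept integer causes no carry in base $b^L$. So if $k\ne0$, it strictly increases the base $b^L$ digit sum.

That digit sum takes at most $Lb^L$ values. One of its level sets therefore contains at least
$$b^{n-2L}/L\ge N\exp(-C\sqrt{\log N})$$
kept integers, and no two of them differ by a nonzero element of $\mathcal C$. Translate this set by $1$. ∎

A power saving in the van der Corput property implies one in the intersective property (see [6, §3]). So Proposition 4 rules out both.

## References

1. A. Bellow, R. Jones, J. Rosenblatt, *Almost everywhere convergence of convolution powers*, Ergodic Theory Dynam. Systems 14 (1994).
2. J. Bourgain, *Pointwise ergodic theorems for arithmetic sets*, Publ. Math. IHÉS 69 (1989).
3. J. Bourgain, *Problems of almost everywhere convergence related to harmonic analysis and number theory*, Israel J. Math. 71 (1990).
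4. F. Brokering Pinilla, A. Iosevich, B. Krause, *Pointwise convergence of ergodic averages along integer Cantor sets*, arXiv:2607.16064.
5. Z. Buczolich, R. D. Mauldin, *Divergent square averages*, Ann. of Math. 171 (2010).
6. A. Burgin, A. Fragkos, M. T. Lacey, D. Mena, M. C. Reguera, *Integer Cantor sets: arithmetic combinatorial properties*, arXiv:2602.15292.
7. A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968).
8. J.-P. Conze, *Convergence des moyennes ergodiques pour des sous-suites*, Mém. Soc. Math. France 35 (1973).
9. B. Green, *Waring's problem with restricted digits*, Compos. Math. 161 (2025).
10. A. D. Ionescu, S. Wainger, *$L^p$ boundedness of discrete singular Radon transforms*, J. Amer. Math. Soc. 19 (2006).
11. B. Kra, O. Shalom, *Ergodic averages and the large intersection property along IP sets*, arXiv:2506.17771.
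12. P. LaVictoire, *Universally $L^1$-bad arithmetic sequences*, J. Anal. Math. 113 (2011).
13. D. Lépingle, *La variation d'ordre $p$ des semi-martingales*, Z. Wahrsch. Verw. Gebiete 36 (1976).
14. A. Magyar, E. M. Stein, S. Wainger, *Discrete analogues in harmonic analysis: spherical averages*, Ann. of Math. 155 (2002).
15. M. Mirek, E. M. Stein, B. Trojan, *$\ell^p(\mathbb Z^d)$-estimates for discrete operators of Radon type: variational estimates*, Invent. Math. 209 (2017).
16. M. Mirek, E. M. Stein, P. Zorin-Kranich, *Jump inequalities for translation-invariant operators of Radon type on $\mathbb Z^d$*, Adv. Math. 365 (2020).
17. A. Nagel, E. M. Stein, S. Wainger, *Differentiation in lacunary directions*, Proc. Nat. Acad. Sci. USA 75 (1978).
18. D. Ornstein, *On the pointwise behavior of iterates of a self-adjoint operator*, J. Math. Mech. 18 (1968/69).
19. G.-C. Rota, *An "Alternierende Verfahren" for general positive operators*, Bull. Amer. Math. Soc. 68 (1962).
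20. S. Sawyer, *Maximal inequalities of weak type*, Ann. of Math. 84 (1966).
21. E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.
22. T. Tao, *Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group*, Forum Math. Sigma 3 (2015).
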